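# Optimal convergence rates for sparse sum-of-squares hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case convergence rate of the moment–sum-of-squares hierarchy with chordal (correlative) sparsity. The error at order $r$ is $\Theta(r^{-2})$ on the cube, $\Theta(r^{-1})$ under linear independence of the active constraints, and $\Theta(r^{-1/L})$ for constraints with integer Łojasiewicz exponent $L$. These rates hold for both Putinar and Schmüdgen certificates. The exponents do not depend on the clique size, and each rate is strictly slower than its dense counterpart. The proof adapts an idea of Bakonyi and Timotin: use chordality to solve the problem in an unstructured class, then restore the structure by averaging over a group.

## 1. The problem and previous results

Let $I_1,\dots,I_\ell$ be sets, called cliques, that cover $\{1,\dots,n\}$. Assume the *running intersection property*: for each $a\ge2$ there is $b<a$ with
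$$I_a\cap(I_1\cup\dots\cup I_{a-1})\subseteq I_b .$$
The maximal cliques of a chordal graph can always be ordered in this way. Put $w=\max_a|I_a|$, and let $\Delta$ be the largest number of cliques containing one index.

Let $f=\sum_a f_a$ with $f_a\in\mathbb R[x_{I_a}]$, and let $\mathbf g_a\subset\mathbb R[x_{I_a}]$ be finite sets. Assume that
$$X=\{x: g(x)\ge0\text{ for all }a\text{ and all }g\in\mathbf g_a\}$$
is nonempty and compact, and put $f_*=\min_Xf$. We use three cones in $\mathbb R[x_{I_a}]$:

- $\mathcal Q_r(\mathbf g_a)$ consists of the sums $\sigma_0+\sum_{g\in\mathbf g_a}\sigma_gg$, where the $\sigma$'s are sums of squares in $\mathbb R[x_{I_a}]$ and each term has degree at most $2r$. We write $\mathcal Q=\bigcup_r\mathcal Q_r$.
- $\mathcal T_r(\mathbf g_a)$ is defined in the same way, using all products of distinct elements of $\mathbf g_a$.
- $\mathcal P_r(\mathbf g_a)$ consists of all polynomials of degree at most $2r$ that are nonnegative on $\{\mathbf g_a\ge0\}$.

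For $\mathcal C\in\{\mathcal Q,\mathcal T,\mathcal P\}$ put
$$\varepsilon_r^{\mathcal C}=\inf\Big\{\varepsilon: f-f_*+\varepsilon\in\sum_a\mathcal C_r(\mathbf g_a)\Big\}.$$
Then $0\le\varepsilon_r^{\mathcal P}\le\varepsilon_r^{\mathcal T}\le\varepsilon_r^{\mathcal Q}$. The last two are the errors of the sparse Schmüdgen and Putinar hierarchies. The problem is to find how fast they tend to zero for fixed data.

**The dense case, $\ell=1$.** This was recently settled by Blomenhofer et al. [2], in an announcement accompanied by Lean certificates. The worst-case rate is $r^{-4}$ on the cube and under the linear independence constraint qualification (LICQ). In general it is $r^{-2}$ up to logarithms, whatever the Łojasiewicz exponent.

**The sparse case.** The hierarchy is due to Waki, Kim, Kojima and Muramatsu [12]. Lasserre [8] proved convergence, and Grimm, Netzer and Schweighofer [5] gave a shorter proof. Nie, Qu, Tang and Zhang [10] characterised finite convergence.

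To my knowledge, the best rates are those of Korda, Magron and Ríos-Zertuche [7], whose exponents deteriorate with $w$. I know of no polynomial lower bounds other than those inherited from the dense case.

| Setting | Dense [2] | Sparse, previous [7] | Sparse, this paper |
|---|---|---|---|
| Cube, Schmüdgen | $\Theta(r^{-4})$ | $O(r^{-2/(w+3)})$ | $\Theta(r^{-2})$ |
| Cube, Putinar | $\Theta(r^{-4})$ | $O(r^{-3/(5w+26)})$ | $\Theta(r^{-2})$ |
| LICQ, Putinar | $\Theta(r^{-4})$ | $O(r^{-3/(5w+26)})$ | $\Theta(r^{-1})$ |
| Exponent $L\in\mathbb N$, Putinar | $O(r^{-2}\log^4r)$ | $O(r^{-c(w,L)})$ | $\Theta(r^{-1/L})$ |

The last three entries from [7] come from its general Putinar bound, in which $c(w,L)\to0$ as $w\to\infty$. See also the remark after Theorem 2.

## 2. New results

We identify a continuous function $F$ on $[-1,1]^I$ with the function $\theta\mapsto F((\cos\theta_i)_{i\in I})$ on $\mathbb R^I$. This gives exactly the continuous functions that are even and $2\pi$-periodic in each variable. We call them *symmetric*. Put
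$$D_h^2F(\theta)=F(\theta+h)+F(\theta-h)-2F(\theta).$$
Let $[F]$ be the least $M$ such that $|D_h^2F|\le M|h|^2$ for all $h$. It is finite for polynomials, and more generally for functions with Lipschitz gradient. Here $|\cdot|$ is the Euclidean norm. We write $\|\cdot\|$ for the supremum norm on the cube, and $T_\gamma(x)=\prod_iT_{\gamma_i}(x_i)$ for the Chebyshev polynomials.

**Theorem 1 (the cube).** Let $\mathbf g_a=\square_a:=\{1-x_i^2:i\in I_a\}$. Let $d\ge1$ bound the degrees of the $f_a$, and write $f=\sum_\gamma c_\gamma T_\gamma$.

(a) For $r\ge wd$,
$$\varepsilon_r^{\mathcal T}\le\frac{\pi^2w^2}{8r^2}\sum_\gamma|\gamma|^2|c_\gamma| .$$

(b) For $r\ge6wd$, with $C_w=3600\,w^36^w$,
$$\varepsilon_r^{\mathcal Q}\le\frac{C_w\Delta}{r^2}\sum_a[f_a].$$

(c) There is a quadratic $f$ with $n=3$ and $\ell=w=2$ for which $\varepsilon_r^{\mathcal P}=\Omega(r^{-2})$.

For general constraints we make the usual sparse Archimedean assumption: for some $R>0$,
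$$R^2-x_i^2\in\mathcal Q(\mathbf g_a)\qquad\text{for all }a\text{ and all }i\in I_a.\tag{A}$$
Let $v(x)=\max(0,\max_g(-g(x)))$, where $g$ ranges over all constraints. By the Łojasiewicz inequality there are $L\ge1$ and $C$ such that
$$\operatorname{dist}(x,X)^L\le C\,v(x)\qquad\text{on }[-R,R]^n.\tag{Ł}$$
The least such $L$ is the Łojasiewicz exponent. LICQ implies $L=1$; see [2]. In checking LICQ, repeated constraints and pairs $\pm g$ are counted once.

**Theorem 2 (general constraints).**

(a) Assume (A). If $f\ge f_*-\Gamma v^\alpha$ on $[-R,R]^n$ for some $\Gamma>0$ and $0<\alpha\le2$, then $\varepsilon_r^{\mathcal Q}=O(r^{-\alpha})$. In particular, (Ł) gives $\varepsilon_r^{\mathcal Q}=O(r^{-1/L})$.

(b) For every integer $L\ge1$ there is an instance satisfying (A), with two cliques and Łojasiewicz exponent $L$, for which $\varepsilon_r^{\mathcal P}=\Omega(r^{-1/L})$. For $L=1$, the set $X$ is a polytope and LICQ holds.

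(c) For every integer $m\ge1$ there is an instance satisfying (A), with $w=2$, linear objective and constraints of degree at most three, in which each $\mathbf g_a$ separately satisfies LICQ and yet $\varepsilon_r^{\mathcal P}=\Omega(r^{-1/3^m})$.

If each set $\{\mathbf g_a\ge0\}\subset\mathbb R^{I_a}$ is merely compact, then $\varepsilon_r^{\mathcal T}=O(r^{-1/L})$ still holds. Indeed, by Schmüdgen's theorem [11], adjoining the products of the constraints within each clique gives (A) for large $R$. It can only increase $v$.

*Remark.* Part (c) shows that the relevant exponent is that of the whole system. The Putinar bound in the arXiv version of [7] is stated with the exponents of the individual cliques. By (c), it cannot hold in that form.

The bound in Theorem 1(b) is additive over the cliques, so it passes to infinite chains. Let $h(x,x')$ be a polynomial on $[-1,1]^q\times[-1,1]^q$ of degree at most $d$, where $d\ge1$. Put
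$$E_m=\min\sum_{k=1}^mh(x_{k-1},x_k),\qquad e_*=\lim_{m\to\infty}E_m/m .$$
The ground state energy per site $e_*$ exists by superadditivity. Let $e_r$ be the supremum of all $e$ such that
$$h(x,x')-e+u(x')-u(x)\in\mathcal Q_r(\square)$$
for some polynomial $u$ of degree at most $2r$. Here $\square$ denotes the $2q$ cube constraints.

**Theorem 3 (translation-invariant chains).** For $r\ge12qd$,
$$0\le e_*-e_r\le 2C_{2q}[h]\,r^{-2}.$$
The exponent is optimal, already for $q=3$ and quadratic $h$.

### The method

Bakonyi and Timotin [1] extend a positive definite function from a subset of an amenable group when the associated Cayley graph is chordal. They first drop invariance and complete the kernel using chordality. They then average over the group, which restores invariance and preserves both positivity and the prescribed data.

The structure we drop is that of being a polynomial. Chordality splits $f-f_*$ into nonnegative functions of the individual cliques. We average this *whole identity* over the torus, with a weight that is a trigonometric polynomial. Each summand becomes a polynomial in its own variables, and the sum barely changes. The errors made in smoothing the auxiliary functions on the clique intersections cancel exactly. Theorem 3 uses a second average, over Følner sets of $\mathbb Z$.

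We use the Markov–Lukács theorem in two forms. For even $D$, a polynomial of degree at most $D$ that is nonnegative on $[-1,1]$ equals $\sigma_0+(1-t^2)\sigma_1$. For odd $D$, a polynomial of degree at most $D$ that is nonnegative on $[0,1]$ equals $t\sigma_0+(1-t)\sigma_1$. In both cases the $\sigma_i$ are sums of squares and each term has degree at most $D$.

## 3. Chordal splitting

For $\mu\in\mathbb R_{\ge0}^n$, call a continuous function $F$ *$\mu$-semiconcave* if $D_h^2F\le\sum_i\mu_ih_i^2$ for all $h$. Equivalently, $F-\frac12\sum_i\mu_i\theta_i^2$ is concave.

**Lemma 4.** Let $F_a$ be a symmetric $\mu^a$-semiconcave function of $\theta_{I_a}$, where $\mu^a$ is supported in $I_a$. Suppose that $\sum_aF_a\ge0$, and put $\mu=\sum_a\mu^a$. Then
$$\sum_aF_a=\sum_aH_a,$$
where each $H_a$ is a nonnegative, symmetric, $\mu$-semiconcave function of $\theta_{I_a}$.

The elimination scheme below is that of [5]. The insertion step is a form of Ilmanen's lemma (see [3]). It uses the known fact that convex envelopes preserve semiconcavity (compare [6]).

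*Proof.* We use induction on $\ell$. The case $\ell=1$ is trivial. Let
$$S=I_\ell\cap(I_1\cup\dots\cup I_{\ell-1}),\qquad G=F_1+\dots+F_{\ell-1},\qquad \nu=\mu-\mu^\ell .$$
For $s\in\mathbb R^S$, let $V(s)$ and $W(s)$ be the minima of $F_\ell$ and $G$, respectively, subject to $\theta_S=s$. Both are symmetric. They are constants if $S$ is empty.

Since $F_\ell$ and $G$ share only the variables in $S$, we have $V+W\ge0$. Fixing the other variables at a minimiser for $s$ shows that $V$ is $\mu^\ell$-semiconcave and that $W$ is $\nu$-semiconcave.

Put $Q(s)=\frac12\sum_{i\in S}\nu_is_i^2$, and let $E$ be the convex envelope of $Q+V$:
$$E(s)=\inf\Big\{\sum_k\lambda_k(Q+V)(s_k):\ s=\sum_k\lambda_ks_k\text{ is a convex combination}\Big\}.$$
It is finite and convex, hence continuous. The function $u=E-Q$ has four properties.

1. *$-W\le u\le V$.* Indeed, $Q-W$ is a convex minorant of $Q+V$.

2. *$-u$ is $\nu$-semiconcave.* This holds because $E$ is convex.

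3. *$u$ is $\mu^\ell$-semiconcave.* Translating a convex combination $s=\sum\lambda_ks_k$ by $\pm h$ gives
$$E(s+h)+E(s-h)\le2\sum_k\lambda_k(Q+V)(s_k)+\sum_{i\in S}(\nu_i+\mu_i^\ell)h_i^2 .$$
Take the infimum and subtract $D_h^2Q$.

4. *$u$ is symmetric.* Coordinate reflections preserve $Q$ and $V$. Translation by $2\pi$ in one coordinate changes $Q$ and $Q+V$ by the same affine function, so it also changes $E$ by that function.

Put $H_\ell=F_\ell-u$. It is nonnegative, symmetric and $\mu$-semiconcave.

Choose $b<\ell$ with $S\subseteq I_b$. Replace $F_b$ by $F_b+u$, and $\mu^b$ by $\mu^b+\mu^\ell|_S$. The remaining $\ell-1$ functions have sum $G+u\ge W+u\ge0$. Their semiconcavity vectors sum to at most $\mu$. The induction hypothesis finishes the proof. ∎

## 4. Averaging

For $N\ge1$, let $\kappa$ be the Fejér–Korovkin kernel, that is, the probability density on $[-\pi,\pi]$ proportional to
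$$\Big|\sum_{j=0}^N\sin\frac{(j+1)\pi}{N+2}\,e^{ij\phi}\Big|^2 .$$
It is an even trigonometric polynomial of degree $N$, and $\int\kappa(\phi)\cos\phi\,d\phi=\cos\frac\pi{N+2}$. Laurent and Slot [9] used this kernel for the dense hierarchy.

Let $\xi_1,\dots,\xi_n$ be independent with density $\kappa$. Since $\phi^2\le\frac{\pi^2}2(1-\cos\phi)$ on $[-\pi,\pi]$,
$$\mathbb E(1-\cos\xi_i)\le\frac{\pi^2}{2(N+2)^2},\qquad \mathbb E\,\xi_i^2\le\delta^2,\quad\text{where }\delta=\frac5N.\tag{1}$$

Define $JF(\theta)=\mathbb E\,F(\theta+\xi)$. If $F$ is a symmetric function of $\theta_I$, then $JF$ is a symmetric trigonometric polynomial in $\theta_I$. Thus it is a polynomial in $x_I$ of degree at most $N$ in each variable. Since $JF-F=\frac12\mathbb E\,D_\xi^2F$,
$$\|JF-F\|\le\tfrac12|I|\,\delta^2[F].\tag{2}$$

### Proof of Theorem 1(a)

Take $N=2\lfloor r/w\rfloor$. Then $N\ge d$, $wN\le2r$ and $N+2\ge2r/w$.

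Lemma 4 gives $f-f_*=\sum_aH_a$ with $H_a\ge0$. Hence $Jf-f_*=\sum_aJH_a$, where
$$JH_a=\int_{[0,\pi]^{I_a}}H_a(\phi)\prod_{i\in I_a}\big(\kappa(\theta_i-\phi_i)+\kappa(\theta_i+\phi_i)\big)\,d\phi .$$
Each factor in the product is a polynomial in $x_i$ of degree at most $N$ that is nonnegative on $[-1,1]$. By Markov–Lukács, the integrand lies in the finite-dimensional convex cone $\mathcal T_r(\square_a)$. Therefore so does $JH_a$.

Next, $JT_\gamma=\lambda_\gamma T_\gamma$ with $\lambda_\gamma=\prod_i\mathbb E\cos(\gamma_i\xi_i)$. We have $1-\prod\rho_i\le\sum(1-\rho_i)$ for $\rho_i\in[-1,1]$, and $1-\cos k\phi\le k^2(1-\cos\phi)$. Together with (1), these give
$$0\le1-\lambda_\gamma\le\frac{\pi^2w^2|\gamma|^2}{8r^2}.$$

If $c_\gamma\ne0$, then $\gamma$ is supported in some $I_a$. In that case $1\pm T_\gamma\in\mathcal T_r(\square_a)$, by Markov–Lukács and the identity
$$1\pm\prod_{i=1}^kt_i=2^{1-k}\sum_{s\in\{-1,1\}^k,\ \prod s_i=\pm1}\ \prod_{i=1}^k(1+s_it_i),$$
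applied with $t_i=T_{\gamma_i}(x_i)$. The required certificate is
$$f-f_*+\sum_\gamma(1-\lambda_\gamma)|c_\gamma|=\sum_aJH_a+\sum_\gamma(1-\lambda_\gamma)\big(|c_\gamma|+c_\gamma T_\gamma\big).\qquad∎$$

## 5. Putinar certificates

To avoid products of constraints, we approximate by squares and absorb the remainder. This strategy is used in the dense case in [4]. Here the remainder has growing degree, so we need an absorption constant that is independent of the degree.

**Lemma 5.** If $H\ge0$ is a symmetric $\mu$-semiconcave function of $\theta_I$, then
$$0\le JH-(J\sqrt H)^2\le\tfrac12\delta^2\sum_{i\in I}\mu_i .$$

*Proof.* We use the standard argument for Glaeser's inequality. Fix $\theta,h\in\mathbb R^I$ and put $c=\sum_{i\in I}\mu_ih_i^2$. By semiconcavity there is $b\in\mathbb R$ such that
$$0\le H(\theta+th)\le H(\theta)+bt+\tfrac12ct^2\qquad(t\in\mathbb R).$$
Hence $b^2\le2cH(\theta)$, and so $\sqrt{H(\theta+h)}\le\sqrt{H(\theta)}+\sqrt{c/2}$. Exchanging the two points gives
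$$\big(\sqrt{H(\theta+h)}-\sqrt{H(\theta)}\big)^2\le\tfrac12\sum_{i\in I}\mu_ih_i^2 .$$
The quantity in the lemma is the variance of $\sqrt{H(\theta+\xi)}$. This is at most $\mathbb E\big(\sqrt{H(\theta+\xi)}-\sqrt{H(\theta)}\big)^2$, and (1) completes the proof. ∎

**Lemma 6.** Let $p\in\mathbb R[x_{I_a}]$ have degree at most $D$ in each variable, where $D\ge1$. Then
$$6^w\|p\|+p\in\mathcal Q_{3wD}(\square_a).$$

*Proof.* Label the variables $x_1,\dots,x_k$, where $k\le w$. Let $\omega$ be the arcsine probability measure on $[-1,1]$. Define
$$A_0(t,y)=\frac1D\sum_{j=1}^D\big(2T_j(t)T_j(y)-T_{2j}(y)\big),\qquad B_0(t,y)=1+2\sum_{j=1}^{3D}T_j(t)T_j(y).$$
Then $A_0(t,t)=1$, because $2T_j^2-T_{2j}=1$. The kernel $B_0$ reproduces polynomials of degree at most $3D$ in $L^2(\omega)$. For $|t|\le1$, orthogonality and the triangle inequality give
$$\int A_0(t,y)^2d\omega(y)\le\frac{\big(2\sqrt{D/2}+\sqrt{D/2}\big)^2}{D^2}=\frac9{2D},\qquad\int B_0(t,y)^2d\omega(y)\le7D .$$

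Put $A_1=\sqrt{4D/3}\,A_0$ and $B_1=\sqrt{3/(4D)}\,B_0$. The polynomials
$$\sigma(t)=\int A_1(t,y)^2d\omega(y),\qquad\tau(t)=\int B_1(t,y)^2d\omega(y)$$
are sums of squares of degree at most $6D$. Both are at most $6$ on $[-1,1]$.

Let $A(x,y)=\prod_iA_1(x_i,y_i)$ and $B(x,y)=\prod_iB_1(x_i,y_i)$. The polynomial $y\mapsto p(y)A(x,y)$ has degree at most $3D$ in each variable. Therefore
$$p(x)=\int p(y)A(x,y)B(x,y)\,d\omega^{\otimes k}(y).$$
With $\eta=\|p\|$, it follows that
$$p+\frac\eta2\Big(\prod_i\sigma(x_i)+\prod_i\tau(x_i)\Big)=\int\Big(\frac{\eta+p(y)}4(A+B)^2+\frac{\eta-p(y)}4(A-B)^2\Big)d\omega^{\otimes k}(y).$$
The right side has a positive semidefinite Gram matrix, so it is a sum of squares of degree at most $6kD$.

By Markov–Lukács,
$$6^k-\prod_i\sigma(x_i)=\sum_i6^{k-i}\big(6-\sigma(x_i)\big)\prod_{j<i}\sigma(x_j)\in\mathcal Q_{3kD}(\square_a).$$
The same holds for $\tau$. Adding $\eta/2$ times these two expressions to the previous identity shows that $p+6^k\eta\in\mathcal Q_{3kD}(\square_a)$. ∎

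**Proposition 7.** Let $F_a$ be symmetric functions of $\theta_{I_a}$ with $\sum_aF_a\ge0$ and $M=\sum_a[F_a]<\infty$. Let $D\ge2N$, and let $p_a\in\mathbb R[x_{I_a}]$ have degree at most $D$ in each variable. Then
$$\sum_ap_a+6^w\Big(\sum_a\|p_a-F_a\|+\frac{25\,w\Delta M}{N^2}\Big)\in\sum_a\mathcal Q_{3wD}(\square_a).$$

*Proof.* Apply Lemma 4 with $\mu^a=[F_a]\mathbf 1_{I_a}$. Then
$$\sum_a\sum_{i\in I_a}\mu_i\le\Delta\sum_i\mu_i\le w\Delta M .$$
Put $s_a=J\sqrt{H_a}\in\mathbb R[x_{I_a}]$. Since $\sum_aJF_a=\sum_aJH_a$, we have
$$\sum_ap_a=\sum_as_a^2+\sum_aR_a,\qquad\text{where } R_a=(p_a-JF_a)+(JH_a-s_a^2).$$
Each $R_a$ is a polynomial in $x_{I_a}$ of degree at most $D$ in each variable. By (2) and Lemma 5,
$$\sum_a\|R_a\|\le\sum_a\|p_a-F_a\|+\tfrac12\delta^2(wM+w\Delta M).$$
Apply Lemma 6 to each $R_a$. ∎

### Proof of Theorem 1(b)

Subtract $f_*$ from $f_1$. Apply Proposition 7 with $F_a=p_a=f_a$, $N=\lfloor r/(6w)\rfloor$ and $D=2N$. Then $D\ge d$, $3wD\le r$ and $N\ge r/(12w)$. We obtain
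$$f-f_*+\frac{C_w\Delta}{r^2}\sum_a[f_a]\in\sum_a\mathcal Q_r(\square_a).\tag{3}$$
This proves the bound. ∎

### Proof of Theorem 2(a)

Rescale so that $R=1$, and subtract a constant so that $f_*=0$. Implied constants may depend on the data, but not on $N$.

By (A), there is $r_0$ such that $\mathcal Q_r(\square_a)\subseteq\mathcal Q_{r+r_0}(\mathbf g_a)$ for all $r$ and $a$. Multiply the constraints by a positive constant so that $\|g\|\le6^{-w}$ for each of them. This changes only $\Gamma$. By Lemma 6, we then have $1-g\in\mathcal Q(\mathbf g_a)$ for every $g\in\mathbf g_a$.

Let $\psi(t)=\min(t,0)^2$ on $[-1,1]$, and put $P=J\psi$. Since $\psi'$ is Lipschitz, (2) gives $\|P-\psi\|\le c_0N^{-2}$ for an absolute constant $c_0$. Thus $c_0N^{-2}-P\ge0$ on $[0,1]$. Apply Markov–Lukács on $[0,1]$ and substitute $t=g$. This gives
$$c_0N^{-2}-P(g)\in\mathcal Q_{O(N)}(\mathbf g_a)\qquad(g\in\mathbf g_a).\tag{4}$$

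Put $\Lambda=N^{2-\alpha}\ge1$. Considering the cases $v\le1/N$ and $v>1/N$ separately gives
$$v^\alpha\le N^{-\alpha}+\Lambda v^2\le N^{-\alpha}+\Lambda\sum_a\sum_{g\in\mathbf g_a}\psi(g).$$
Consequently the functions
$$F_a=f_a+\frac\Gamma\ell N^{-\alpha}+\Gamma\Lambda\sum_{g\in\mathbf g_a}\psi(g)$$
have nonnegative sum on the cube. They satisfy $[F_a]=O(\Lambda)$.

Define $p_a$ by the same formula with $P$ in place of $\psi$. Then $\deg p_a=O(N)$ and $\|p_a-F_a\|=O(\Lambda N^{-2})$. Since $\Lambda N^{-2}=N^{-\alpha}$, Proposition 7 gives a constant $C$ such that
$$f+\Gamma\Lambda\sum_a\sum_{g\in\mathbf g_a}P(g)+CN^{-\alpha}\in\sum_a\mathcal Q_{O(N)}(\mathbf g_a).$$
Add $\Gamma\Lambda$ times each expression in (4). The terms $P(g)$ cancel, leaving
$$f+C'N^{-\alpha}\in\sum_a\mathcal Q_{O(N)}(\mathbf g_a).$$
Taking $N$ proportional to $r$ proves the first assertion.

Finally, $X$ lies in the cube and $f$ is Lipschitz there. So (Ł) implies the hypothesis with $\alpha=1/L$. ∎

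## 6. Lower bounds

Write $y_\pm=\max(\pm y,0)$. In this section $V$ denotes one of the following functions, each positively homogeneous of degree $\beta$:
$$|y|^\beta\ \ (0<\beta\le1),\qquad\operatorname{sgn}(y)|y|^\beta\ \ (0<\beta<1),\qquad y_+^2\ \ (\beta=2).$$

**Lemma 8.** Suppose that $f_*=0$ and that the cliques fall into two groups that share only one variable $y$. Let $f=f'+f''$ be the corresponding splitting. Suppose there is $\rho>0$ such that every $y\in[-\rho,\rho]$ is the coordinate of a minimiser of $f$ on $X$ at which $f'=V(y)$. Then $\varepsilon_r^{\mathcal P}=\Omega(r^{-\beta})$.

*Proof.* Let $r$ be large, and group a certificate as $f+\varepsilon=p'+p''$. The polynomial
$$u=f'-p'=p''-f''-\varepsilon$$
depends only on $y$ and has degree at most $2r$. At each of the given minimisers, $p',p''\ge0$ and $p'+p''=\varepsilon$. Hence $0\le V-u\le\varepsilon$ on $[-\rho,\rho]$.

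It remains to show that the error $\mathcal E_N$ of best uniform approximation to $V$ by polynomials of degree at most $N$ satisfies
$$\mathcal E_N=\Omega(N^{-\beta}).\tag{5}$$
This goes back to Bernstein, and we include a proof. By scaling, take $\rho=1$. Let $u_N$ be the best approximant.

Jackson's theorem gives $\mathcal E_N=O(N^{-\beta})$, and so $\|u_N-u_{\lfloor N/2\rfloor}\|=O(N^{-\beta})$. Bernstein's inequality gives $|p'''|\le C(\deg p)^3\|p\|$ on $[-\frac12,\frac12]$ for every polynomial $p$. Summing over successive halvings of $N$, we get $|u_N'''|\le C_1N^{3-\beta}$ on that interval.

In each of the three cases,
$$|V(2t)-3V(t)+3V(0)-V(-t)|=c_1t^\beta\qquad(t>0)$$
with $c_1>0$. Comparing with the same third difference of $u_N$ gives
$$c_1t^\beta\le8\mathcal E_N+C_1N^{3-\beta}t^3\qquad(0<t\le\tfrac14).$$
Taking $t=t_0/N$ for a sufficiently small constant $t_0>0$ proves (5). ∎

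### Proof of Theorem 1(c)

Put $x=(1+x_1)/2$, $y=x_2$ and $z=(1+x_3)/2$, so that $x,z\in[0,1]$ on the cube. Take the cliques $\{y,z\}$ and $\{x,y\}$, with
$$f'=(y+z)^2,\qquad f''=x^2-2xy .$$
Then $f=(x-y-z)^2+2xz\ge0$. At $x=y_+$ and $z=y_-$ we have $f=0$ and $f'=y_+^2$. Apply Lemma 8. ∎

### Proof of Theorem 2(b)

*The case $L=1$.* Take the cliques $\{y,z\}$ and $\{y,s\}$, with $f'=z$, $f''=sy$ and
$$\mathbf g_1=\{z-y,\ z+y,\ 1-y^2,\ 4-z^2\},\qquad\mathbf g_2=\{1-y^2,\ 1-s^2\}.$$
Condition (A) holds with $R=2$. The set $X$ is the product of an interval and the pentagon with vertices $(y,z)=(0,0),(\pm1,1),(\pm1,2)$. At each vertex of the pentagon exactly two of its constraints are active, and their gradients are independent. Along each edge one constraint is active, with nonzero gradient. So LICQ holds.

On $X$ we have $f\ge z-|y|\ge0$, with $f=0$ at $z=|y|$, $s=-\operatorname{sgn}y$. Apply Lemma 8 with $V=|y|$.

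*The case $L\ge2$.* Take the cliques $\{y,z\}$ and $\{y,s,t\}$, with $f'=z$, $f''=-t$ and
$$\mathbf g_1=\square_1\cup\{z,\ z^L-y,\ z^L+y\},\qquad\mathbf g_2=\square_2\cup\{t,\ sy-t^L\}.$$
On $X$ we have $t\le|y|^{1/L}\le z$. Both inequalities can be equalities when $s=\operatorname{sgn}y$. Lemma 8 with $V=|y|^{1/L}$ gives the lower bound.

To verify (Ł), take a point of the cube with violation $v$ and move it in three steps.

1. Replace $z$ and $t$ by their positive parts. This moves the point by $O(v)$ and leaves a violation of $O(v)$.
2. Replace $z$ by $\max(z,|y|^{1/L})$ and $t$ by $\min(t,(sy)_+^{1/L})$. This moves the point by $O(v^{1/L})$.
3. If $sy<0$, then now $t=0$ and $|sy|=O(v)$. Replace whichever of $s,y$ has smaller modulus by zero. This moves the point by $O(v^{1/2})$.

The resulting point lies in $X$. Since $L\ge2$ and $v$ is bounded, (Ł) holds with exponent $L$. By part (a), a smaller exponent would contradict the lower bound. ∎

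### Proof of Theorem 2(c)

Use the variables $y,z_1,\dots,z_m,t_1,\dots,t_m$, and put $z_0=t_0=y$. The cliques are the pairs $(z_{k-1},z_k)$ and $(t_{k-1},t_k)$ for $1\le k\le m$. They form a path.

On each such pair $(p,q)$ impose $p=q^3$ and $1-p^2-q^2\ge0$. Then (A) holds. The gradient of the equation never vanishes. Where both constraints are active, the determinant of their gradients is $-2q(1+3q^4)\ne0$. So each clique satisfies LICQ.

Let $f'=z_m$ and $f''=-t_m$. On $X$ we have $z_m^{3^m}=y=t_m^{3^m}$, so $f=0$. Every $y$ with $|y|\le2^{-3^m}$ occurs in $X$. Apply Lemma 8 with $V=\operatorname{sgn}(y)|y|^{1/3^m}$. ∎

## 7. Proof of Theorem 3

Summing a certificate along a chain of length $m$ gives $E_m\ge me-2\|u\|$. Hence $e_r\le e_*$.

**The upper bound on the error.** Put $\eta=2C_{2q}[h]r^{-2}$ and $e=E_m/m-\eta$. Apply (3) to the chain with $m$ links, for which $w=2q$ and $\Delta\le2$. We get $p_1,\dots,p_m\in\mathcal Q_r(\square)$ with
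$$\sum_{k=1}^m(p_k-h+e)(x_{k-1},x_k)=0 .$$

Let $U_k$ be the sum of the first $k$ terms. It also equals minus the sum of the remaining terms, so it depends only on $x_k$. Its degree is at most $2r$, and $U_0=U_m=0$. Thus
$$p_k(x,x')=h(x,x')-e+U_k(x')-U_{k-1}(x).$$
These certificates vary with $k$, so we average them. With $u=\frac1m\sum_{k=1}^{m-1}U_k$,
$$h(x,x')-e+u(x')-u(x)=\frac1m\sum_{k=1}^mp_k(x,x')\in\mathcal Q_r(\square).$$
Therefore $e_r\ge E_m/m-\eta$. Letting $m\to\infty$ gives $e_*-e_r\le\eta$.

**Optimality.** Use spins $(x,y,z)\in[0,1]\times[-1,1]\times[0,1]$, rescaled as in the proof of Theorem 1(c). Let
$$h=x^2-2xy'+(y+z')^2 .$$
Up to bounded boundary terms, the energy of a chain is a sum of the nonnegative quantities $(x_{k-1}-y_k-z_{k+1})^2+2x_{k-1}z_{k+1}$. The zero configuration has zero energy, so $e_*=0$.

Suppose that $h+\varepsilon+u(x',y',z')-u(x,y,z)\ge0$ for all pairs of spins. Evaluate this on the four links of
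$$(0,0,0)\to(y_+,0,0)\to(0,y,0)\to(0,0,y_-)\to(0,0,0).$$
The values of $h$ on these links are $0,-y_+^2,y_+^2,0$. So the four nonnegative values of the certificate sum to $4\varepsilon$. The sum of the first two therefore satisfies
$$0\le2\varepsilon-y_+^2+u(0,y,0)-u(0,0,0)\le4\varepsilon\qquad(|y|\le1).$$
Thus a polynomial of degree at most $2r$ approximates $y_+^2$ to within $2\varepsilon$. By (5), $\varepsilon=\Omega(r^{-2})$. ∎
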